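\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,mathtools,enumerate,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\hf}{\tfrac12}
\DeclareMathOperator{\inv}{inv}

\title{Almost sorting via chip-firing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In labeled chip-firing on $\mathbb{Z}$, two chips that share a vertex may be separated, the smaller stepping left and the larger stepping right. Hopkins, McConville, and Propp proved that an even number of chips placed at the origin always finish sorted. For an odd number $2m+1$ of chips the outcome depends on the choices made, and they conjectured that the largest possible number of inversions is exactly $m$. We prove this conjecture. We also show that, for every $K$, at most one of the $K$ smallest chips finishes outside the $K$ leftmost places. The proof follows disorder backward through the last firings at each vertex, and uses a monotonicity property of labeled chip-firing with respect to an analog of Bruhat order. Finally, we give a counterexample to the same authors' conjecture on paths with loops, in the form in which it was stated.
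\end{abstract}

\maketitle

\section{Introduction}

Chip-firing on the infinite path $\mathbb{Z}$ was analyzed by Anderson et al.~\cite{anderson} and extended to general graphs by Bj\"orner, Lov\'asz, and Shor~\cite{bls}. Hopkins, McConville, and Propp~\cite{hmp} introduced the following labeled version. Chips $(1),\ldots,(n)$ are placed at the origin. A \emph{firing} takes two chips $(a)$ and $(b)$, with $a<b$, from a common vertex $j$, and puts $(a)$ on $j-1$ and $(b)$ on $j+1$. Play stops when no two chips share a vertex. Reading the labels from left to right then gives a permutation, which we call the \emph{outcome}. The main theorem of~\cite{hmp} says that for even $n$ the outcome is always the identity.

For odd $n$ this fails. Here is a game with five chips:
\[
\begin{array}{c|ccccc}
\text{chips fired} & -2 & -1 & 0 & 1 & 2\\ \hline
 & & & 1,2,3,4,5 & & \\
(1),(2) & & 1 & 3,4,5 & 2 & \\
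(3),(4) & & 1,3 & 5 & 2,4 & \\
(1),(3) & 1 & & 3,5 & 2,4 & \\
(3),(5) & 1 & 3 & & 2,4,5 & \\
(4),(5) & 1 & 3 & 4 & 2 & 5
\end{array}
\]
Its outcome $13425$ has two inversions. It was conjectured in~\cite[\S3.2]{hmp}, and checked there for $n\le 9$, that for $n=2m+1$ the maximum number of inversions of an outcome is $m$; see also~\cite{oeis}. Our main result, Theorem~\ref{thm:main}, proves this conjecture. The worst case of the process is thus known for every $n$:
\[
\max\{\inv(w)\colon w \text{ is an outcome}\}=
\begin{cases}0&\text{if $n$ is even,}\\ (n-1)/2&\text{if $n$ is odd.}\end{cases}
\]

The closest earlier work after~\cite{hmp} is that of Klivans and Liscio~\cite{kl}. They reproved the even case by showing that the last firings at each vertex form a rigid grid, settled several conjectures of~\cite{hmp} about loops and parallel edges, and discussed the odd case. Dotzel~\cite{dotzel} gave a further necessary condition on odd outcomes. Other work treats root systems~\cite{ghmp}, trees~\cite{mn}, and directed graphs~\cite{ikl}. The bounds on individual chips in~\cite{hmp} leave room for quadratically many inversions, and to our knowledge no linear bound was known.

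The proof, in Section~\ref{sec:main}, has the following plan. As in~\cite{kl}, we index firings from the end of the game. The last $m-|j|$ firings at the vertices $j$ fall into $m$ rounds, each resembling a pass of bubble sort made from both ends. Every round after the first accounts for at most one inversion. Any remaining inversion can be traced to the first round or to disorder arriving through the left or right end of a round. By comparing with a smaller even game, we show that each side contributes at most one such inversion. This gives the bound $m+1$. To finish, we show that if both sides contribute, then the second round does not. Section~\ref{sec:ext} contains the counterexample for paths with loops and some questions that remain open.

We write $[a,b]\coloneqq\{a,a+1,\ldots,b\}$ and $[n]\coloneqq[1,n]$. An edge of $\mathbb{Z}$ is identified with its midpoint, a half-integer. ``Left of'' and ``right of'' are meant strictly.

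\section{Main result}\label{sec:main}

A \emph{configuration} is a function $\C\colon[n]\to\mathbb{Z}$ giving the position of each chip. We let $\Delta^n$ be the configuration with all chips at the origin. A \emph{run} of $\Delta^n$ is a maximal sequence of firings starting there, and a configuration is \emph{reachable} if it occurs in some run. We use three known facts.

\begin{thm}\label{thm:known}\leavevmode
\begin{enumerate}[(a)]
\item \textup{(\cite{anderson}; \cite[Lemmas 2 and 4]{hmp})} Every run is finite. A run of $\Delta^{2m+1}$ ends with one chip on each vertex of $[-m,m]$.
\item \textup{(\cite[Lemma 12]{hmp})} Every reachable $\C$ satisfies $\C(a)\le\lfloor a/2\rfloor$ for all $a$.
\item \textup{(\cite[Theorem 13]{hmp})} A run of $\Delta^{2h}$ ends with the chips in increasing order on $[-h,h]\setminus\{0\}$.
\end{enumerate}
\end{thm}

As with the zero-one principle for sorting networks~\cite[\S5.3.4]{knuth}, we often compare labels only with a \emph{threshold} $K\in[n-1]$. Chips with label at most $K$ are \emph{small} and the others are \emph{large}. Reflecting $\mathbb{Z}$ and replacing each label $a$ by $n+1-a$ takes runs to runs. This \emph{duality} replaces $K$ by $n-K$ and exchanges small with large. Every definition and statement below has a dual, which we use freely.

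Our first lemma rests on a standard argument from~\cite{bls}.

\begin{lemma}\label{lem:gap}
Let $x_1\le\cdots\le x_n$ be the positions of the chips in a reachable configuration. Then $x_l-x_s\le l-s+1$ for all $s<l$.
\end{lemma}
\begin{proof}
Forget the labels, and let each edge own the first chip that crosses it. When a vertex fires, send along each incident edge the chip it owns if that chip is present, and an unowned chip otherwise. An owned chip then never leaves the ends of its edge. Every edge between $x_1$ and $x_n$ has been crossed, so the vertices strictly between $x_s$ and $x_l$ hold at least $x_l-x_s-2$ chips. They hold at most $l-s-1$.
\end{proof}

From now on let $n=2m+1$ with $m\ge1$, and fix a run of $\Delta^n$. At any moment of the run, with current configuration $\C$, put
\[
Z_K(j)\coloneqq\sum_{a\le K}\max(\C(a)-j,0),\qquad
\tau(j)\coloneqq m-\#\{\text{firings at $j$ still to come}\}.
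\]
We call $\tau(j)$ the \emph{clock} of $j$. A firing at $j$ raises $Z_n(j)$ by one, and other firings do not change it. Comparing with the final configuration gives
\begin{equation}\label{eq:Z}
Z_n(j)=\binom{m-j}{2}+\tau(j)-j\qquad(|j|\le m).
\end{equation}
Taking differences, we get
\begin{align}
\#\{\text{chips right of }j\}&=m-j+\tau(j)-\tau(j+1)&&(-m\le j<m),\label{eq:right}\\
\#\{\text{chips at }j\}&=1+\tau(j-1)+\tau(j+1)-2\tau(j)&&(|j|<m).\label{eq:at}
\end{align}
By~\eqref{eq:Z} and duality, $\tau(j)\le|j|$ at the start of the run. At the end all clocks read $m$. So for $|j|<t\le m$ there is a firing $f(j,t)$ that raises $\tau(j)$ from $t-1$ to $t$. We call these firings \emph{late}. Those with a given $t$ form \emph{round} $t$. Different rounds may overlap in time, with each other and with firings that are not late.

\begin{lemma}\label{lem:late}
Just before $f(j,t)$, each of $\tau(j-1)$ and $\tau(j+1)$ is $t-1$ or $t$, and at least one is $t$. The vertex $j$ holds three chips if both are $t$, and two otherwise.
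\end{lemma}
\begin{proof}
Since $\tau(j)=t-1\ge j$, we have $Z_n(j)\ge\binom{m-j}{2}$. Suppose $M$ chips lie right of $j$. As $j$ is occupied, Lemma~\ref{lem:gap} puts the $s$th of them at distance at most $s+1$ from $j$, so $Z_n(j)<\binom{M+2}{2}$. Hence $M\ge m-j-1$, and~\eqref{eq:right} gives $\tau(j+1)\le t$. Dually $\tau(j-1)\le t$. The rest follows from~\eqref{eq:at}, because $j$ holds at least two chips.
\end{proof}

In particular, $f(j,t)$ never precedes both $f(j-1,t)$ and $f(j+1,t)$. So round $t$ proceeds inward from its ends to a vertex $q_t$: the firings $f(1-t,t),\ldots,f(q_t,t)$ occur in that order, and so do $f(t-1,t),\ldots,f(q_t,t)$.

Let $t\in[m]$ and let $x$ be an edge with $|x|<t$. At some moment both ends of $x$ have clock $t$. If $t=m$, take the end of the run. Otherwise, apply Lemma~\ref{lem:late} to the first firing that raises one of the two clocks to $t+1$. Let $S_t(x)$ be the set of chips left of $x$ at such a moment. This is well defined, since chips cross $x$ only when one of its ends fires, and $|S_t(x)|=m+x+\hf$ by~\eqref{eq:right}. We refer to the sets $S_t(x)$ as \emph{stage} $t$. They need not come from a single moment, but the next lemma shows that they fit together.

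When a round $t$ is understood, we write $\alpha_j$ and $\beta_j$ for the labels of the chips that $f(j,t)$ sends right and left, so that $\beta_j<\alpha_j$.

\begin{lemma}\label{lem:round}
Fix a round $t$, and let $q=q_t$.
\begin{enumerate}[(a)]
\item For $|j|<t$ there is a chip $\gamma_j$ with $S_t(j+\hf)=S_t(j-\hf)\sqcup\{\gamma_j\}$.
\item For $1-t\le j<q$ we have $\gamma_j=\beta_{j+1}$ and $S_t(j-\hf)=S_{t-1}(j+\hf)\setminus\{\alpha_j\}$, and $f(j,t)$ is made with exactly two chips at $j$.
\item If $1-t\le j\le q$ and $f(j,t)$ is made with exactly two chips at $j$, then $\gamma_i<\alpha_j$ for $1-t\le i<j$.
\end{enumerate}
\end{lemma}
\begin{proof}
If both neighbors of $j$ have clock $t$ at $f(j,t)$, then (a) holds with $\gamma_j$ the unfired chip. Otherwise, by duality, suppose $\tau(j-1)=t$ and $\tau(j+1)=t-1$. The firing empties $j$, and the chips left of $j$ then form $S_t(j-\hf)$. The next firing at $j$ or $j+1$ is at $j+1$, and (a) holds with $\gamma_j$ the chip it sends left.

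If $j<q$ we are in this last situation, and that next firing is $f(j+1,t)$. Just before $f(j,t)$, the chips left of $j+\hf$ form $S_{t-1}(j+\hf)$. This proves (b).

In (c), for each $i<j$ the chip $\alpha_i$ is one of the only two chips at $i+1$ when $f(i+1,t)$ occurs. Hence $\alpha_i\le\alpha_{i+1}$, and $\gamma_i=\beta_{i+1}<\alpha_{i+1}\le\alpha_j$.
\end{proof}

To measure disorder across the edge $x$ at stage $t$, for a threshold $K$, let
\[
r=r_t(K,x)\coloneqq\#\{\text{small chips not in }S_t(x)\},\qquad
c\coloneqq\#\{\text{large chips in }S_t(x)\}.
\]
We call $(r,c)$ the \emph{type} of $x$, and $e\coloneqq r+c-(m-t)$ its \emph{excess}. Counting $S_t(x)$ gives
\begin{equation}\label{eq:excess}
c=r+m+x+\hf-K,\qquad e=2r+t+x+\hf-K.
\end{equation}
The next two lemmas bound the excess on the outermost edges of a stage.

\begin{lemma}\label{lem:spread}
If $s\ge1$ and $Z_K(j)>\binom s2$ in a reachable configuration, then some small chip right of $j$ has label at least $2(j+s)$.
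\end{lemma}
\begin{proof}
Fire pairs of small chips right of $j$ for as long as possible. This preserves $Z_K(j)$. At the end the small chips right of $j$ occupy distinct vertices, so one of them is at $j+s$ or beyond. Now apply Theorem~\ref{thm:known}(b).
\end{proof}

\begin{lemma}\label{lem:boundary}
Suppose $r\coloneqq r_t(K,t-\hf)\ge1$. Then $Z_K(t-1)>\binom r2$ whenever $\tau(t-1)=\tau(t)=t$, and
\[
r\le\lfloor K/2\rfloor-t+1 .
\]
Hence the excess of $t-\hf$ at stage $t$ is at most $2$, with equality only if $K$ is even and $r=K/2-t+1$.
\end{lemma}
\begin{proof}
At such a moment there are $M=m-t+1$ chips right of $t-1$. By~\eqref{eq:Z}, their distances $y_1\le\cdots\le y_M$ from $t-1$ sum to $\binom M2+1$. We claim that $y_1+\cdots+y_s>\binom s2$ for all $s\in[M]$. If $s$ is the first failure, then $s\ge2$ and $y_s\le s-2$. Lemma~\ref{lem:gap} gives $y_l\le l-1$ for all $l>s$, so the total is at most $\binom M2$, a contradiction. Thus $Z_K(t-1)>\binom r2$, and Lemma~\ref{lem:spread} gives $K\ge2(t-1+r)$. The last assertion follows from~\eqref{eq:excess}.
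\end{proof}

We will see that equality in Lemma~\ref{lem:boundary} for one threshold restricts the smaller thresholds. For $K=2p$ and $0\le j<p$, say that $K$ is \emph{primed at $j$} at a given moment if
\[
Z_K(i)>\binom{p-i}{2}\quad\text{for some }i\in[j,p-1].
\]
Informally, the small chips right of $j$ are then able to reach the vertex $p$ unaided.

\begin{lemma}\label{lem:primed}\leavevmode
\begin{enumerate}[(a)]
\item If $K=2p$ is primed at $j$, then chip $(K)$ is right of $j$.
\item If a firing makes $K$ primed at $j$ when it was not before, then it fires two small chips at $j$, and just before it at least $p-j-1$ small chips lie right of $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from Lemma~\ref{lem:spread}. For (b), note that $Z_K(i)$ increases only when two small chips fire at $i$, and then by one. So the firing is of this kind for some $i\in[j,p-1]$, and just before it $Z_K(i)=\binom{p-i}2$. Also $Z_K(i+1)\le\binom{p-i-1}2$; for $i=p-1$ this is Theorem~\ref{thm:known}(b). Subtracting, at least $p-i-1$ small chips lie right of $i$. Two more lie at $i$, so $Z_K(i-1)\ge\binom{p-i}2+p-i+1>\binom{p-i+1}2$. Since $K$ was not primed at $j$, this forces $i=j$.
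\end{proof}

We now give a labeled counterpart of the monotonicity lemma~\cite[Lemma 10]{hmp}. Put $F_\C(K,j)\coloneqq\#\{a\le K\colon\C(a)\ge j\}$. For configurations of the same chips, write $\C\preceq\D$ if $F_\C(K,j)\le F_\D(K,j)$ for all $K$ and $j$. This imitates the rank criterion for Bruhat order~\cite[Theorem 2.1.5]{bb}.

\begin{lemma}\label{lem:monotone}
Suppose $\C\preceq\D$, and $\C'$ is obtained from $\C$ by a firing at $j$. Then $\C'\preceq\D'$, where $\D'$ is either $\D$ or the result of a suitable firing at $j$ in $\D$.
\end{lemma}
\begin{proof}
Let $a<b$ be the chips fired in $\C$. The firing lowers $F_\C(K,j)$ by one for $K\ge a$, raises $F_\C(K,j+1)$ by one for $K\ge b$, and changes nothing else. So $\D'=\D$ works unless $F_\C(K_0,j+1)=F_\D(K_0,j+1)$ for some $K_0\ge b$. Take the least such $K_0$. Then $\D$ has at least as many chips of $[K_0]$ at $j$ as $\C$ does, and hence at least two. Let $\D'$ result from firing the two largest of them, $a'<b'$.

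The inequalities at $j+1$ hold for $K<K_0$ by minimality, and for $K\ge K_0$ because both sides rise. An inequality at $j$ can fail only if $a'\le K<a$. For such $K$, the vertex $j$ holds at most one chip of $[K+1,K_0]$ in $\D$, and at least two in $\C$. So it holds strictly more chips of $[K]$ in $\D$ than in $\C$. Adding $F_\D(K,j+1)\ge F_\C(K,j+1)$ gives $F_\D(K,j)>F_\C(K,j)$, which suffices.
\end{proof}

This lets us discard all chips above an even threshold and study an even game.

\begin{lemma}\label{lem:even}
Suppose the threshold $2h$ is primed at $j$ at some moment. Let $K\le2h-2$ and $p=\lfloor K/2\rfloor$. Then $F_\C(K,j)\le\max(p-j,0)$ at that moment and at all later ones.
\end{lemma}
\begin{proof}
Each firing of our run either fires two chips of $[2h]$, moves one of them left, or moves none of them. By Lemma~\ref{lem:monotone} we can build, step by step, a firing sequence from $\Delta^{2h}$ that always dominates the restriction of our run to $[2h]$. Since $Z_{2h}(i)=\sum_{l>i}F_\C(2h,l)$, domination preserves being primed. So it suffices to prove the lemma for this new sequence.

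Complete it to a run, and add a chip $(2h+1)$ that stays idle at the origin. By Theorem~\ref{thm:known}(c) this is a run of $\Delta^{2h+1}$, to which all notation refers for the rest of the proof. By~\eqref{eq:Z}, the hypothesis says that $\tau(i)>i$ for some $i\ge j$. Repeated use of Lemma~\ref{lem:late} gives $\tau(j)>j$, and this persists. Each $f(0,t)$ is made with three chips present, so $q_t=0$ for all $t$. From here on we do not count the idle chip. Then every late firing empties its vertex; these firings form the grid of~\cite{kl}.

We claim that if, just after $f(i,t)$, there are $r\ge1$ small chips right of $i$ and $c\ge1$ large chips left of $i$, then
\begin{equation}\label{eq:even}
r+c+t\le h+1+2p-K .
\end{equation}
We use induction on time. The firing sends a large chip right or a small chip left. The two cases are exchanged by the duality of $\Delta^{2h}$, which preserves the right side of~\eqref{eq:even}, so assume the first. If $i\ge0$ and $t=i+1$, then $r\le p-t+1$ by Lemma~\ref{lem:boundary} and $c=r+h+t-1-K$, which gives~\eqref{eq:even}. Otherwise the most recent firing at $i+1$ was late: it was $f(i+1,t)$ if $i\ge0$, and $f(i+1,t-1)$ if $i<0$. The vertex $i$ did not fire in between, so the two counts for that firing were $r$ and $c+1$. The inductive hypothesis gives~\eqref{eq:even}.

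Now consider a moment with $s\coloneqq\tau(j)>j$. If $j=0$ and $s=h$, the run is over, and $F_\C(K,0)=\max(K-h,0)\le p$. Otherwise $j-1$ fires exactly once while $\tau(j)=s$. This firing is $f(j-1,t)$, where $t=s$ if $j\ge1$ and $t=s+1$ if $j=0$; in both cases $t\ge j+1$. So $F_\C(K,j)$ is at most its value $r$ just after this firing. At that point $h+j-1$ chips lie left of $j-1$, by~\eqref{eq:right}, and $c=r+h+j-1-K$ of them are large. If $r>\max(p-j,0)$, then $c\ge h+p-K\ge1$ and $r+c+t\ge h+2+2p-K$. This contradicts~\eqref{eq:even}.
\end{proof}

We return to our fixed run and make two definitions.
\begin{itemize}
\item For $j\ge0$, the threshold $K$ \emph{crowds} $j$ if $r_t(K,j-\hf)>\max(\lfloor K/2\rfloor-j,0)$ for some $t\ge\max(j,1)$.
\item The threshold $K$ \emph{enters on the right} in round $t$ if the edge $t-\hf$ has $r\ge1$ and excess $2$ at stage $t$, and the chip $\alpha_{t-1}$ of round $t$ is large.
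\end{itemize}
Entering on the left is defined dually. By Lemma~\ref{lem:boundary}, if $t-\hf$ has $r\ge1$ and excess $2$ at stage $t$, then $K$ is even and crowds $t$. The next lemma is our only link between different thresholds.

\begin{lemma}\label{lem:enter}
Suppose $K$ enters on the right in round $t$.
\begin{enumerate}[(a)]
\item Chip $(K)$ is right of $0$ just after $f(0,1)$. If $t\ge2$, it is right of $1$ just before $f(1,2)$.
\item No threshold $K'\le K-2$ crowds any $j<t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $K=2p$. We have $p<m$. Indeed, if $p=m$ then all $m-t+1$ chips outside $S_t(t-\hf)$ would be small, whereas $\alpha_{t-1}=n$ never moves left. We prove the following by descending induction on $j\in[0,t-1]$:
\begin{enumerate}[(i)]
\item $K$ is primed at $j$ just after $f(j,j+1)$;
\item if $j\ge1$, then $K$ is primed at $j$ whenever $\tau(j)=j$.
\end{enumerate}
Given these, (a) follows from Lemma~\ref{lem:primed}(a) and (b) from Lemma~\ref{lem:even}.

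At a moment with $\tau(j)=\tau(j+1)=j+1$, the threshold $K$ is primed at $j$. For $j=t-1$ this is Lemma~\ref{lem:boundary}, and for smaller $j$ it follows from (ii) for $j+1$. The vertex $j$ has not fired since $f(j,j+1)$, so Lemma~\ref{lem:primed}(b) gives (i).

For (ii) it is enough, by Lemma~\ref{lem:primed}(b) again, to consider the moment just before $f(j,j+1)$. Suppose $K$ is not primed at $j$ then. The firing involves two small chips, so $j<t-1$. By (ii) for $j+1$ we have $\tau(j+1)\ne j+1$. Hence $\tau(j+1)=j$, the vertex $j$ holds exactly two chips, and $q_{j+1}=j$. There are $m-j$ chips right of $j$, and at least $p-j-1$ of them are small. So at most $m-p+1$ of the $2(m-p)+1$ large chips lie right of $j$, and at least $m-p\ge1$ belong to $S_{j+1}(j-\hf)$. By Lemma~\ref{lem:round}(c) these all belong to $S_{j+1}(-j-\hf)$. But the dual of Lemma~\ref{lem:boundary} then allows at most $m-p-j$ large chips in that set, and $j\ge1$.
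\end{proof}

Next we connect consecutive stages. For $t\ge2$, continue each edge $x$ of stage $t-1$ by the edge $x-1$ of stage $t$ if $x<q_t$, and by $x+1$ if $x>q_t$. We call the resulting sequences of edges \emph{tracks}. In each round $t\ge1$ two adjacent tracks are \emph{born}, at the edges $q_t\pm\hf$. Tracks never cross, and we number them $1,\ldots,2m$ from left to right at stage $m$. Let $\lambda_t$ and $\rho_t$ be the numbers of the leftmost and rightmost tracks present at stage $t$. Then
\[
\lambda_m\le\cdots\le\lambda_1<\rho_1\le\cdots\le\rho_m .
\]
In a round $t\ge2$, with $q=q_t$, we \emph{mark} the left newborn track if $\beta_q>\gamma_q$, and the right one if $\gamma_q>\alpha_q$. Since $\beta_q<\alpha_q$, each such round marks at most one track. Round $1$ marks none.

In the game shown in Section~\ref{sec:intro}, round $1$ is the second firing and round $2$ consists of the last three, with $q_2=1$. The threshold $2$ enters on the right in round $1$. Tracks $3$ and $4$ are born in round $2$, and track $3$ is marked.

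A \emph{$K$-defect} is an edge of some stage that has $r,c\ge1$ and $e\ge2$ for the threshold $K$. It is \emph{thick} if $r,c\ge2$ and $e\ge3$. By Lemma~\ref{lem:boundary} and its dual, a defect on an outermost edge of its stage has excess $2$. In particular this holds for all defects of stage $1$. The following two lemmas trace a defect back by one stage.

\begin{lemma}\label{lem:old}
Let $x$ be a $K$-defect of type $(r,c)$ and excess $e$ at stage $t$, on a track born before round $t$. Then at least one of the following holds.
\begin{enumerate}[(a)]
\item At stage $t-1$ the same track carries a $K$-defect of excess $e$. Its type is $(r,c+1)$ if $x<q_t$, and $(r+1,c)$ if $x>q_t$.
\item We have $e=2$. Moreover, either the track is $\lambda_t$ and $K$ enters on the left in round $t$, or the track is $\rho_t$ and $K$ enters on the right in round $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
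By duality assume $x=j-\hf$ with $j<q_t$. If $\alpha_j$ is large, Lemma~\ref{lem:round}(b) gives (a). If $\alpha_j$ is small, then by Lemma~\ref{lem:round}(c) the leftmost edge of stage $t$ has type $(r+j+t-1,c)$ and excess $e+j+t-1$. So $j=1-t$ and $e=2$. As $\beta_j$ is small, (b) holds.
\end{proof}

\begin{lemma}\label{lem:new}
Every thick defect has excess $3$. Furthermore, let $t\ge2$ and $q=q_t$, and suppose $q-\hf$ is a $K$-defect of type $(r,c)$ and excess $e$ at stage $t$. Then at least one of the following holds.
\begin{enumerate}[(a)]
\item We have $e=2$. Moreover, either $q=1-t$ and $K$ enters on the left in round $t$, or $q-\hf$ is a thick $K$-defect at stage $t-1$.
\item The track is marked. If the defect is thick, then either $q=t-1$ and $K$ both crowds $t-1$ and enters on the right in round $t$, or $q+\hf$ is a thick $K$-defect at stage $t-1$.
\end{enumerate}
\end{lemma}
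\begin{proof}
We use induction on the stage; stage $1$ has no thick defects. Lemma~\ref{lem:old} carries the first assertion from stage $t-1$ to the older tracks of stage $t$. By duality it remains to treat the defect $q-\hf$. Recall that $\gamma_{q-1}=\beta_q$ if $q>1-t$, and that $\gamma_{q+1}=\alpha_q$ if $q<t-1$.

Suppose $\beta_q$ is small. If $q=1-t$, then $e=2$ and $K$ enters on the left. Otherwise $q-\frac32$ has type $(r+1,c)$ and excess $e+1\ge3$. By Lemma~\ref{lem:old}, the edge $q-\hf$ of stage $t-1$ has type $(r+1,c+1)$ and excess $e+1$. It is thick, so $e=2$. In both cases (a) holds.

Suppose $\beta_q$ and $\gamma_q$ are both large; then so is $\alpha_q$. The edge $q+\hf$ has type $(r,c+1)$ and excess $e+1\ge3$, so $q<t-1$. Then $q+\frac32$ has type $(r,c+2)$ and excess $e+2$. Lemma~\ref{lem:old} produces a thick defect of excess at least $4$ at stage $t-1$, which is impossible.

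Finally, suppose $\beta_q$ is large and $\gamma_q$ is small. The track is marked, and $\alpha_q$ is large. Assume the defect is thick. Then $q+\hf$ is a defect of type $(r-1,c)$ and excess $e-1$. If $q=t-1$, it follows that $e=3$, that $K$ enters on the right in round $t$, and that $r=K/2-t+2$, so $K$ crowds $t-1$. If $q<t-1$, then $q+\frac32$ has type $(r-1,c+1)$ and excess $e$. By Lemma~\ref{lem:old}, the edge $q+\hf$ of stage $t-1$ has type $(r,c+1)$ and excess $e$. It is thick, so again $e=3$.
\end{proof}

Following a defect back to the birth of its track, we see from these two lemmas that
\begin{equation}\label{eq:marked}
\text{every defect of excess at least $3$ lies on a marked track.}
\end{equation}

Call a threshold $K$ \emph{right-exceptional} if there are $j,t\in[m]$ such that
\begin{equation}\label{eq:exceptional}
K\text{ crowds }j,\qquad K\text{ enters on the right in round }t,\qquad \rho_j\le K\le\rho_t .
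\end{equation}
Define \emph{left-exceptional} dually, and call $K$ \emph{exceptional} in either case. Note that we are now comparing thresholds with track numbers. For example, if $K=\rho_t$ enters on the right in round $t$, then $K$ is right-exceptional with $j=t$.

\begin{lemma}\label{lem:thick}
Suppose track $i$ carries a thick $K$-defect at stage $s$, and no track present at stage $s$ has a number strictly between $i$ and $K$. Then $K$ is exceptional.
\end{lemma}
\begin{proof}
Use Lemmas~\ref{lem:old}(a) and~\ref{lem:new}(b), and the dual of the latter, to follow thick $K$-defects backward. Each step either stays on a track, or passes from a newborn track to a track of the previous stage without jumping over any other track of that stage. The chain stops at some stage $t\ge2$. Up to duality, it stops on the left newborn track of round $t$, where $q_t=t-1$, and $K$ crowds $t-1$ and enters on the right in round $t$. That track lies strictly between $\rho_{t-1}$ and $\rho_t$. Reading the chain forward, so does track $i$. Hence $\rho_{t-1}\le K\le\rho_t$.
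\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
Let $w$ be the outcome of a run of $\Delta^{2m+1}$.
\begin{enumerate}[(a)]
\item For every $K$, at most one of $w(1),\ldots,w(K)$ exceeds $K$.
\item We have $\inv(w)\le m$.
\end{enumerate}
Moreover, each of $0,1,\ldots,m$ is the number of inversions of some outcome.
\end{thm}

\begin{proof}
For the last assertion, leave chip $(a)$ idle at the origin. By Theorem~\ref{thm:known}(c) the other chips sort themselves around it, and the outcome has $|m+1-a|$ inversions.

At stage $m$, the chips left of track $i$ are $w(1),\ldots,w(i)$, and the excess is $r+c$. Let $d_K\coloneqq\#\{i\le K\colon w(i)>K\}$. For the threshold $K$, track $K$ ends with type $(d_K,d_K)$. If $d_K\ge2$ this is a thick defect of excess at least $4$, contrary to Lemma~\ref{lem:new}. This proves (a).

Call $K$ \emph{broken} if $d_K=1$. Then track $K$ ends in a $K$-defect of excess $2$. Call a fixed point $i$ of $w$ \emph{trapped} if $d_i=1$. We count the inversions whose left position is $i$. If $w(i)>i$, then by (a) no larger entry precedes $w(i)$, so there are $w(i)-i$ of them. If $w(i)<i$, there are none, by (a) for $i-1$. If $w(i)=i$, there are $d_i$. Since $\sum_i\max(w(i)-i,0)=\sum_Kd_K$, we get
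\begin{equation}\label{eq:inv}
\inv(w)=\#\{\text{broken }K\}+\#\{\text{trapped fixed points}\}.
\end{equation}

Call $K$ \emph{initial} if it is not exceptional and track $K$ carries a $K$-defect at stage $1$. Only $\lambda_1$ and $\rho_1$ can be initial, and they cannot both be. Indeed, suppose $\lambda_1$ is initial, and consider round $1$ with this threshold. The chip $\beta_0$ is large, or else $\lambda_1$ would enter on the left and be exceptional. The chip $\gamma_0$ is small, or else the edge $\hf$ would be a defect of excess $3$. So $\beta_0>\gamma_0$. Dually, $\gamma_0>\alpha_0$ if $\rho_1$ is initial. But $\beta_0<\alpha_0$.

We finish with three lemmas about this run.

\begin{lemma}\label{lem:count}
There is a set $X$ of thresholds, each exceptional or initial, such that
\[
\inv(w)=\#\{\text{broken marked tracks}\}+|X| .
\]
No marked track born in round $2$ has its number in $X$.
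\end{lemma}
\begin{proof}
First put into $X$ every broken $K$ whose track is unmarked. Follow the $K$-defect back along track $K$. If Lemma~\ref{lem:old}(b) ever applies, $K$ is exceptional. Otherwise we reach the round $t$ in which the track is born. If $t=1$, then $K$ is exceptional or initial. If $t\ge2$, then Lemma~\ref{lem:new}(a) or its dual applies, and $K$ is exceptional, either directly or by Lemma~\ref{lem:thick}.

Now let $i$ be a trapped fixed point. Track $i-1$ ends in an $i$-defect of type $(2,1)$, and track $i$ ends in an $(i-1)$-defect of type $(1,2)$. By~\eqref{eq:marked} both tracks are marked, so they are born in different rounds. Let $K\in\{i-1,i\}$ be the younger, born in round $t\ge3$. The older track ends in a $K$-defect of excess $3$. Follow it back to stage $t-1$ by Lemma~\ref{lem:old}(a). The step across round $t$ raises $c$ if $K=i$, and raises $r$ if $K=i-1$. The resulting defect is therefore thick, and $K$ is exceptional by Lemma~\ref{lem:thick}. Put $K$ into $X$.

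A track has at most one older neighbor at stage $m$, since any track between it and the track born with it is younger. So different trapped fixed points give different $K$. These tracks are marked, so they are also different from those of the first paragraph. Now apply~\eqref{eq:inv}.
\end{proof}

Let $X_R$ consist of the right-exceptional members of $X$, together with $\rho_1$ if it is an initial member of $X$. Define $X_L$ dually. Then $X=X_L\cup X_R$. Members of $X_R$ are even and at least $\rho_1$, and members of $X_L$ are odd and at most $\lambda_1$.

\begin{lemma}\label{lem:oneside}
Each of $X_L$ and $X_R$ has at most one element.
\end{lemma}
\begin{proof}
Suppose $K<K'$ lie in $X_R$. Then $K$ crowds some $j\ge1$ with $\rho_j\le K$; if $K$ is initial, take $j=1$. Since $K'>\rho_1$, it is right-exceptional, so it enters on the right in some round $t$ with $K'\le\rho_t$. Thus $\rho_j<\rho_t$, and so $j<t$. As $K\le K'-2$, this contradicts Lemma~\ref{lem:enter}(b). The case of $X_L$ is dual.
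\end{proof}

\begin{lemma}\label{lem:twosides}
If $X_L=\{L\}$ and $X_R=\{R\}$, then $m\ge2$, and no broken marked track is born in round $2$.
\end{lemma}
\begin{proof}
\emph{Step 1: both $L$ and $R$ are exceptional.} Otherwise, by duality, $L$ is initial and $R$ is exceptional. By~\eqref{eq:excess} we have $r_1(L,-\hf)=(L+1)/2$, so $L$ crowds $0$. Lemma~\ref{lem:enter}(b) forces $L=R-1$. By Lemma~\ref{lem:enter}(a), chip $(R)$ is not in $S_1(-\hf)$. Raising the threshold from $L$ to $R$ therefore makes $-\hf$ a defect of excess $3$ at stage $1$, which is impossible.

\emph{Step 2: $R\ge L+2$.} Just after $f(0,1)$, chip $(R)$ is right of the origin and chip $(L+1)$ is left of it, by Lemma~\ref{lem:enter}(a) and its dual. So these chips are different.

\emph{Step 3: $R$ does not crowd $1$.} Otherwise the edge $\hf$ has $r\ge R/2$ at some stage, and so $c\ge m-R/2+1>\lfloor(n-R)/2\rfloor$ by~\eqref{eq:excess}. This says that $n-R$ crowds $0$ in the dual run. But in that run $n-L$ enters on the right, and $n-R\le n-L-2$. This contradicts Lemma~\ref{lem:enter}(b).

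A threshold that enters on the right in round $t$ crowds $t$. So Step 3 shows that $j\ge2$ and $t\ge2$ in~\eqref{eq:exceptional} for $R$. In particular $m\ge2$ and $\rho_2\le R$. The dual statements hold for $L$, and so $L\le\lambda_2$.

\emph{Step 4.} Suppose $K$ is a broken marked track born in round $2$. Then $K\notin X$ by Lemma~\ref{lem:count}, so $L<K<R$. Track $K$ cannot carry a $K$-defect at a stage $s$ with $K=\rho_s$. If it did, $K$ would be even and would crowd $s$, while $R$ enters on the right in a round $t$ with $\rho_s<R\le\rho_t$, contrary to Lemma~\ref{lem:enter}(b). The dual argument excludes stages with $K=\lambda_s$.

By Lemma~\ref{lem:old}, then, track $K$ carries a $K$-defect of excess $2$ at stage $2$, on one of the edges $\pm\hf$. By duality assume it is $\hf$. From~\eqref{eq:excess} we get $r_2(K,\hf)=(K-1)/2$, so $K$ crowds $1$. Since $R$ enters in a round $t\ge2$, Lemma~\ref{lem:enter}(b) forces $K=R-1$. By Lemma~\ref{lem:enter}(a), chip $(R)$ is right of $1$ when $f(1,2)$ occurs, so it is not in $S_2(\hf)$. Hence $r_2(R,\hf)=R/2$, and $R$ crowds $1$. This contradicts Step 3.
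\end{proof}

Each of the rounds $2,\ldots,m$ marks at most one track. If $|X|\le1$, Lemma~\ref{lem:count} gives $\inv(w)\le(m-1)+1$. Otherwise Lemmas~\ref{lem:oneside} and~\ref{lem:twosides} give $\inv(w)\le(m-2)+2$. This proves (b).
\end{proof}

\begin{cor}
Every outcome $w$ of $\Delta^{2m+1}$ satisfies $\sum_i|w(i)-i|\le2m$, and this is sharp. There are at most $\binom{3m}{m}$ outcomes.
\end{cor}
\begin{proof}
The sum equals $2\sum_Kd_K$, which is at most $2\inv(w)$ by~\eqref{eq:inv}. It equals $2m$ when chip $(1)$ is left idle. A permutation of $[2m+1]$ is determined by the numbers of inversions with left position $1,\ldots,2m$. For an outcome, these are nonnegative integers with sum at most $m$.
\end{proof}

\section{Extensions}\label{sec:ext}

\subsection{Paths with loops}
For $S\subseteq\mathbb{Z}$, let $\mathbb{Z}\langle S\rangle$ be the path with a loop added at each vertex of $S$. A firing at a vertex of $S$ uses three chips: the smallest goes left, the largest goes right, and the middle one stays. It is conjectured in~\cite[\S3.1]{hmp} that $\mathbb{Z}\langle S\rangle$ sorts $\Delta^n$ whenever the stabilization of $n$ chips extends strictly farther, on both sides, than that of $n-1$ chips. Here sorting requires the final position of $(a)$ to be weakly increasing in $a$. The case $S=\mathbb{Z}$ is proved in~\cite{kl}. The general statement needs an additional hypothesis.

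\begin{prop}
The set $S=\{-4,-3,-2,-1,5\}$ and $n=16$ satisfy the hypothesis above, but $\mathbb{Z}\langle S\rangle$ does not sort $\Delta^{16}$.
\end{prop}
\begin{proof}
Add unlabeled chips at the origin one at a time, stabilizing after each. Call a vertex \emph{full} if one more chip would let it fire. Suppose the origin is full, and $a<0<b$ are the nearest vertices that are not. Then the next chip has the net effect of adding a chip at each of $a$ and $b$ and removing one from $a+b$. This is~\cite[Proposition 3]{hmp}, applied after setting aside one chip at each looped vertex between $a$ and $b$. The rule gives these stabilizations:
\[
\begin{array}{c|cccccccccccc}
n&-5&-4&-3&-2&-1&0&1&2&3&4&5&6\\ \hline
13&0&1&2&2&2&1&1&1&1&0&2&0\\
15&0&2&2&2&2&1&1&1&1&1&2&0\\
16&1&2&2&2&2&1&0&1&1&1&2&1
\end{array}
\]
The last two rows verify the hypothesis. The last row also shows that with $16$ chips the vertex $6$ never fires, and so the vertex $5$ fires exactly once.

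Now stabilize $(1),\ldots,(13)$ first. Two of them land on $5$, and at most one of these ever moves left again. So some chip with label at most $13$ finishes on $5$ or $6$. In sorted order those vertices would hold exactly $(14),(15),(16)$.
\end{proof}

A remark in~\cite{hmp} asserts that the hypothesis forces the elements of $S$ strictly inside the final range to sum to zero. In our example they sum to $-5$. We do not decide the conjecture with this balance condition added as an assumption.

\subsection{Further questions on the odd case}
The numbers of outcomes for $n=1,3,5,7,9$ are $1,3,12,54,232$~\cite{hmp}. Theorem~\ref{thm:main} gives necessary conditions on an outcome, but we do not have a characterization or a formula for this sequence. It is also conjectured in~\cite[\S3.2]{hmp} that, under three natural random firing rules, $\Delta^{2m+1}$ sorts with probability tending to $1/3$. Our results concern the worst case and do not settle that conjecture.

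\end{document}
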